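# Single-parameter scaling of decay rates for localized scalar waves in a 3D ensemble of resonant point scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-size limit of the distribution of normalized decay rates $g$ for identical resonant point scatterers placed at random in a three-dimensional (3D) ball of radius $R$. Numerical studies of this Green's matrix model could establish single-parameter scaling only for the lowest few percent of the distribution. We prove that in the localized regime it holds for the whole distribution of $\ln g$, to leading order in $R$. There is a continuous localization length $\xi$ such that every percentile obeys $\ln g_q\simeq-(2R/\xi)(1-q^{1/3})$, $0<q<1$. Superradiant and other exceptional states have a weight $O(R^{-1/4})$. The main step is a sharp lower bound on waves in a medium whose only disorder is positional.

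## I. Introduction

Disorder can confine a wave to a finite region of space [1]. According to the scaling theory of this phenomenon [2], a sample of size $R$ is characterized by the single ratio $R/\xi$, where $\xi$ is the localization length. In 3D this length is expected to diverge at a mobility edge with a universal exponent $\nu$. Experiments with classical waves [3,4] use open samples, so the natural observables are the decay rates of quasi-modes. These rates fluctuate over many orders of magnitude. A scaling analysis therefore has to identify which part of their distribution is controlled by $R/\xi$.

For resonant point scatterers, Skipetrov [5] found numerically that only the small-rate part scales, and estimated $\nu=1.55\pm0.07$ from percentiles of order $q\le0.05$. Whether the rest of the distribution scales in large samples was left open. Here we settle this question on the localized side of the transition and obtain the scaling function exactly. We do not treat the critical point or compute $\nu$.

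## II. Green's matrix model

We set the free-space wave number to 1. Let $X$ be a Poisson process of density $\rho$ in $\mathbb R^3$. The sample consists of its $N$ points $x_j$ in the ball $B_R=B(0,R)$, and $d(x)=R-|x|$ is the depth of $x$. Quasi-modes are eigenvectors of
$$G_{jk}=i\delta_{jk}+(1-\delta_{jk})\Phi(x_j-x_k),\qquad \Phi(x)=e^{i|x|}/|x|.\tag{1}$$
For an eigenvalue $\Lambda$, we call $\mathrm{Re}\Lambda$ the frequency and $\mathrm{Im}\Lambda$ the decay rate. The normalized rate $g$ is $\mathrm{Im}\Lambda$ divided by the mean frequency spacing in a given window. Its percentile $g_q$ is defined by $\mathrm{Prob}(g<g_q)=q$.

Write $G=H+iS$ with $H,S$ real, and $\hat\varphi(e)=\sum_j\varphi_je^{-ie\cdot x_j}$. With an overline for the average over unit vectors $e$,
$$(\varphi,S\varphi)=\overline{|\hat\varphi(e)|^2},\qquad \sum_n\mathrm{Im}\Lambda_n=N.\tag{2}$$
For a unit eigenvector the first expression equals $\mathrm{Im}\Lambda$.

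A *wave* of real frequency $E$ in a region is a solution there of
$$-(\Delta+1)u=4\pi\sum_jq_j\delta_{x_j},\qquad u(x)=q_j\Big(\frac1{|x-x_j|}+E\Big)+o(1)\quad(x\to x_j).\tag{3}$$
Let $\|u\|_x$ be its $L^2$ norm on $B(x,1)$. A cube of side $L$ is *$m$-good* if, for every $x$ in it, every wave in $B(x,L+2)$ obeys
$$\|u\|_x\le e^{-mL}\max_{|y-x|\le L}\|u\|_y.\tag{4}$$
Otherwise it is bad. Let $\gamma(E)$ be the supremum of those $m$ for which the probability of being $m$-good has upper limit 1 as $L\to\infty$. The *localized regime* is $\mathcal L=\{E<0:\gamma(E)>0\}$, and $\xi=1/\gamma$. This definition involves only upper bounds on waves. Both mobility edges found numerically lie at $E<0$ [5,6].

The simulations of Refs. [5,6] did not reach convergence of the full distribution of $g$, and extended modes predominate in those of Ref. [7]. It has long been argued that a mode localized at depth $d$ should decay at a rate $e^{-2d/\xi}$, and that the distribution of rates follows by counting depths [8,9]. That heuristic picture is the one we prove. Klopp [10] established it for the one-dimensional Anderson model, where transfer matrices give the exact decay rate. The 3D localization theorems for Poisson potentials [11], lattices of point interactions [12] and resonator crystals [13] bound modes from above only. To our knowledge, no matching lower bound has been published for the model (1).

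**Theorem.**

(a) *The set $\mathcal L$ is open, and $\xi$ is positive and continuous on it.*

(b) *Let $I\subset\mathcal L$ be a compact interval and $\delta,p>0$. For large $R$, with probability at least $1-R^{-p}$, all but $O(R^{11/4})$ of the eigenvalues with $\mathrm{Re}\Lambda\in I$ obey*
$$\Big|\ln\mathrm{Im}\Lambda+\frac{2d}{\xi(\mathrm{Re}\Lambda)}\Big|\le\delta\,d.\tag{5}$$
*Here $d$ is the depth of the scatterer on which the eigenvector is largest.*

(c) *There is a measure $\mathfrak n$ on $\mathcal L$, positive on every open interval, such that*
$$\frac1{|B_R|}\sum_nf\Big(\mathrm{Re}\Lambda_n,-\frac{\ln\mathrm{Im}\Lambda_n}{2R}\Big)\to\int\mathfrak n(dE)\int_0^13(1-s)^2f\Big(E,\frac s{\xi(E)}\Big)ds\tag{6}$$
*in $L^1$, for every bounded continuous $f$ that vanishes for $E$ outside a compact subset of $\mathcal L$. Consequently, for a frequency window $J$ shrinking to $E\in\mathcal L$ and every $0<q<1$,*
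$$\lim_{J\to E}\ \lim_{R\to\infty}\frac{\ln g_q}R=-\frac2{\xi(E)}\big(1-q^{1/3}\big).\tag{7}$$

In Eq. (7) the end points of $J$ avoid the atoms of $\mathfrak n$, if there are any. Part (b) also holds at fixed $N=\lfloor\rho|B_R|\rfloor$, since this event has probability of order $R^{-3/2}$. In Sec. IV we check that $\mathcal L$ is nonempty at high density.

## III. Statistics of resonant frequencies

An event holds *with high probability* (w.h.p.) if, for any prescribed $p$, it fails with probability at most $R^{-p}$ for large $R$. We write $a\lesssim b$ for $a\le R^Cb$, where $C$ may depend on $p$. We intersect polynomially many such events without comment, for instance over points of the lattice $\mathcal Z=\frac12\mathbb Z^3$. The *clearance* of a point is its distance to the nearest scatterer. Ensemble averages are written $\langle\cdot\rangle$. We use the Mecke formula [14], $\langle\sum_jF(x_j,X\setminus x_j)\rangle=\rho\int\langle F(x,X)\rangle dx$.

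With $T=(E-G)^{-1}$, the Green's function of the sample is
$$\mathcal G(x,y)=\Phi(x-y)+\Sigma(x,y),\qquad\Sigma(x,y)=\sum_{jk}\Phi(x-x_j)T_{jk}\Phi(x_k-y).\tag{8}$$
Let $\mathcal N(x,y)$ be its $L^2$ norm on $B(x,1)\times B(y,1)$. Let $v_e$ be the total field produced by the incident plane wave $e^{-ie\cdot x}$.

The sample is *regular* if $N$, $\|T\|$ and the inverse of the smallest distance between scatterers are all $\lesssim1$. Then $\mathcal N\lesssim1$ and $\|v_e\|_x\lesssim1$. By interior estimates, the charges $q_j$ of a wave are $\lesssim$ its local norm. So are its values and gradients at points of clearance $\gtrsim1$.

Let $\chi$ be a cutoff supported in the domain of a wave $u$, and constant near each scatterer. Then $\chi u=-(4\pi)^{-1}\mathcal G[\Delta,\chi]u$. Any cutoff can be flattened in small balls around the scatterers. Hence, in a regular sample and where $\chi=1$,
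$$\|u\|_x\lesssim\max_z\mathcal N(x,z)\|u\|_z,\tag{9}$$
with $z\in\mathcal Z$ running over the centers of unit balls that cover the support of $\nabla\chi$.

We need a Wegner-type estimate [15] for purely positional disorder.

**Lemma 1.** *Let $I\subset(-\infty,0)$ be compact and $M=R+\rho+\max_I(|E|+|E|^{-1})$. Assign to each sample $X$ a union $\mathcal B(X)$ of at most $b$ intervals, with $\langle|\mathcal B|\rangle\le\varepsilon$. With probability at least $1-bM^C\varepsilon^c$ the following holds. If $E\in I$, $\|\varphi\|=1$ and $\|(G-E)\varphi\|\le\varepsilon$, then some $j$ satisfies $|\varphi_j|\ge\varepsilon$ and $\mathrm{dist}(E,\mathcal B(X\setminus x_j))>\varepsilon$. The constants $C,c>0$ are absolute.*

*Proof.* Put $\sigma=\varepsilon^c$ with $c$ small. We may assume that $\sigma$ is small and $M\le1/\sigma$. At a cost $M^C\sigma$ in probability, we may also assume $N\le1/\sigma$ and $r_{jk}=|x_j-x_k|\ge\sigma$.

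The kernel $e^{-\tau r}\sin r/r$ is positive semidefinite, being a product of two such kernels. Expanding in $\tau$ gives
$$\tau\sum_{jk}\bar\varphi_j\varphi_k\sin r_{jk}\le(\varphi,S\varphi)+\tau^2RN.$$
Take $\tau=\sqrt\varepsilon$. Since $r\partial_r(\cos r/r)=-\cos r/r-\sin r$ and $E<0$,
$$\sum_jx_j\cdot\nabla_j(\varphi,H\varphi)\ge|E|-\varepsilon-\sqrt\varepsilon(1+RN)\ge\sigma/2.\tag{10}$$
So some Cartesian coordinate $s$ of some $x_j$ has $|(\varphi,\partial_sH\varphi)|\ge\sigma^3/6$. The matrix $\partial_sH$ lives on row and column $j$, which gives $|\varphi_j|\ge\sigma^6\ge\varepsilon$. Also $\|S\varphi\|\le\sqrt{N\varepsilon}$, so $\|(H-E_0)\varphi\|\le\sqrt\varepsilon/\sigma$ whenever $|E-E_0|\le\sqrt\varepsilon$.

Fix $E_0$ and all coordinates except $s$. Cut the allowed range of $s$ into intervals of length at most $\sigma^{10}$. On these, $\|\partial_s^2H\|\le\sigma^{-5}$. Suppose one of them contains values $s_0,\dots,s_N$, mutually $\sigma^{-6}\sqrt\varepsilon$ apart, that admit vectors $\varphi^{(k)}$ as above. Then
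$$|(\varphi^{(k)},[H(s_k)-H(s_l)]\varphi^{(l)})|\le2\sqrt\varepsilon/\sigma.$$
The matrix $(\varphi^{(k)},\partial_sH(s_0)\varphi^{(l)})$ therefore has off-diagonal entries at most $3\sigma^5$ and diagonal entries at least $\sigma^3/7$ in modulus. It has rank $N+1$, which is impossible. The admissible $s$ thus have measure at most $\sigma^{-C}\sqrt\varepsilon$.

The set $\mathcal B(X\setminus x_j)$ does not depend on $s$. Its $\varepsilon$-neighborhood is covered by $|\mathcal B|/\sqrt\varepsilon+3b$ intervals of length $\sqrt\varepsilon$. By the Mecke formula the remaining failure probability is at most $b\sigma^{-C}\sqrt\varepsilon$. ∎

Taking $\mathcal B=\{E\}$ shows that the sample is regular w.h.p. at any fixed $E<0$.

## IV. Finite-size criterion of localization

The next argument is a variant of multiscale analysis [16], arranged to lose arbitrarily little of the decay rate.

**Lemma 2.** *Fix $m,K>0$. Let $L$ be large, $L\le R\le L^K$ and $\rho+|E|+|E|^{-1}\le L^K$. Suppose that a cube of side $L$ is $m$-good with probability at least $1-\epsilon$, with $\epsilon$ below an absolute constant. Then w.h.p. every wave in every ball $B(x,r)\subset B_R$, $r\ge1$, obeys*
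$$\|u\|_x\le e^{-m'(r-CL\ln^2R)}\|u\|_{L^2(B(x,r))},\qquad m'=\Big(m-\frac{C\ln R}L\Big)\Big(1-\frac C{|\ln\epsilon|}\Big).\tag{11}$$

*Proof.* Tile space with cubes, calling two of them adjacent if they touch. Goodness has finite range of dependence, and at most $C^s$ connected sets of $s$ cubes contain a given cube. Thus w.h.p. every connected set of $s\ge\ln^2R$ cubes meeting $B_R$ has at most $\theta s$ bad ones, with $\theta=C/|\ln\epsilon|$.

Start at $x$. From a good cube, move by at most $L$ and gain a factor $e^{mL}$ in the local norm, by Eq. (4). From a bad cube, apply Eq. (9) with a cutoff around its cluster of bad cubes. This leads to an adjacent good cube at the price of a factor $R^C$. Stop when the current cube or cluster comes within $2L$ of $\partial B(x,r)$.

Suppose there were $k$ good moves, and that the clusters met contain $b$ cubes. Erasing returns to the same cluster gives $r\le(k+4b+C)L$. The visited cubes and clusters form a connected set, so $b\le2\theta k+\ln^2R+1$. Hence $k\ge(r-CL\ln^2R)/[(1+8\theta)L]$. Each good move gives a net gain $e^{mL}R^{-C}$, and Eq. (11) follows. ∎

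Apply the lemma with $R=3L'$ and $L^2\le L'\le L^4$. A cube of side $L'$ is then $m'(1-L^{-1/2})$-good with probability at least $1-1/L'$. The losses are summable under iteration. So the same holds for all $L'\ge L^2$, with rate $m(1-C/|\ln\epsilon|-C/\ln L)$. Goodness at one large scale therefore implies $E\in\mathcal L$.

This criterion is stable in $E$. Equation (11) bounds $\mathcal N$ at a fixed large scale. That bound and regularity persist at nearby frequencies by continuity, with an arbitrarily small loss of probability. Equation (9) converts them back into goodness. Thus $\gamma$ is lower semicontinuous and $\mathcal L$ is open.

Taking $L=R^{\delta/2}$, we obtain for $m<\gamma(E_0)$, w.h.p. and uniformly for $E$ near $E_0$,
$$\|u\|_x\le e^{-mr+R^\delta}\|u\|_{L^2(B(x,r))}\qquad\text{for all waves in }B(x,r)\subset B_R.\tag{12}$$

We now verify the criterion in the stop band of Foldy's effective medium [17], by an expansion of the type used in Ref. [18]. *For fixed $\kappa>0$ and large $\rho$, the set $\mathcal L$ contains all $E$ with $\kappa\le-E/4\pi\rho\le1-\kappa$.*

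Put $V=4\pi\rho/|E|$, $\mu^2=V-1$ and $L=\rho^{1/100}$. Let $Y(x)=e^{-\mu|x|}/4\pi|x|$, with $Y(0)=0$. On $B_{3L}$ define the measures $\pi_\pm=dx\pm\rho^{-1}\sum_j\delta_{x_j}$. Cut off a wave at distance about $L-2$ from $x$, and give $U=\chi u$ the value $\chi Eq_j$ at $x_j$. Equation (3) becomes
$$U=-Y*[\Delta,\chi]u+\mathcal KU+\mathcal DU,\qquad\mathcal KU=V\,Y*(U\pi_-),$$
where $\mathcal D$ multiplies the values at scatterers by $V\mu/4\pi\rho$.

Work in $L^2(\pi_+)$ and conjugate by $e^{-\mu|y-x_0|/2}$, with $x_0\in\mathcal Z$ nearest to $x$. The conjugated kernel is bounded by $C\tilde Y$, where $\tilde Y(x)=e^{-\mu|x|/2}/|x|$ is square integrable. The Mecke formula gives $\langle\|\mathcal K\|_{\rm HS}^2\rangle\le CL^3$.

The kernel of $\mathcal K^2$ at $(y,y')$ is an integral against the centered measure $\pi_-$. Its variance is at most $C\rho^{-1}\int\tilde Y(y-z)^2\tilde Y(z-y')^2dz$. Distinct $y,y'$ therefore contribute $CL^3/\rho$ to $\langle\|\mathcal K^2\|_{\rm HS}^2\rangle$. The terms $y=y'=x_j$ have weight $\rho^{-2}$. They obey the same bound once we exclude pairs closer than $\rho^{-3/4}$, an event of probability $O(L^3\rho^{-1/4})$.

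With probability tending to 1, then, $\|\mathcal K\|\le L^4$ and $\|(\mathcal K+\mathcal D)^2\|\le1/2$ for all $x_0$. This gives $\|(1-\mathcal K-\mathcal D)^{-1}\|\le CL^4$, and Eq. (4) follows with the factor $\rho^Ce^{-\mu L/2}$. The cube is $\mu/3$-good, as required.

## V. Subadditivity and the localization length

Exact decay rates are known for Poisson potentials when the Green's function is positive, because positivity gives a triangle inequality [19]. Our $\mathcal G$ oscillates, and different paths may cancel. We exclude such cancellations by moving one pair of scatterers.

Introduce
$$h=(\ln R)^{0.4},\qquad w=\exp[(\ln R)^{0.45}],\qquad W=\exp[(\ln R)^{0.95}].$$
For any $C$ and large $R$, we have $(\ln R)^Ce^{Ch\ln h}\le w$ and $w^{C\ln w}\le W=R^{o(1)}$.

A point $c\in\mathcal Z$ is a *junction* if $B(c,4)\subset B_R$ contains exactly two scatterers, both in $B(c,1/4)$. Since $h^3\gg\ln R$, w.h.p. every ball of radius $h/4$ centered in the sample contains a junction. Likewise, every ball of radius $h$ contains at most $Ch^3$ scatterers.

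For a field whose local norms are $\lesssim1$, define its attenuation and two growth indices:
$$\lambda(u,y)=\ln^2R-\ln\|u\|_y,\qquad D(u,y)=1+\ln\frac{\|u\|_{L^2(B(y,20h))}}{\|u\|_y},\qquad D_c(u)=1+\ln\frac{\|u\|_{L^2(B(c,4))}}{\|u\|_c}.$$
Each index is at most the attenuation at the same point.

The *source at $z$* means the family of point sources in $B(z,1)$, whose field we regard as $L^2(B(z,1))$-valued. For a boundary point $z=Re$ it means instead the plane wave, with field $v_e$. We write $\ell(y,z)$ for the attenuation of this field at $y$. For interior points, $\ell=\ln^2R-\ln\mathcal N$. The scalar estimates below extend to vector-valued fields by taking a component that attains the norm at a suitable point.

### Short distances

We use the three-ball inequality for solutions of the Helmholtz equation:
$$\|u\|_{L^2(B_{2t})}\le e^{C(1+t)}\|u\|_{L^2(B_t)}^{\vartheta}\|u\|_{L^2(B_{8t})}^{1-\vartheta},$$
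with an absolute $\vartheta>0$. It follows from the inequality for the harmonic function $e^su(x)$ on $\mathbb R^4$.

For a wave in $B(y,20h)$ and $|c-y|\le h$, we claim
$$\lambda(u,c)-\lambda(u,y)\le wD(u,y),\qquad D_c(u)\le wD(u,y).\tag{13}$$
There is an empty shell of thickness of order $h^{-2}$ around $y$, between radii $3h$ and $4h$. A cutoff in this shell gives a point $a$, of clearance of order $h^{-2}$, with $|u(a)|\gtrsim\|u\|_y$. The ball $B(c,1/2)$ contains a point $a'$ with at least such a clearance.

Join $a$ to $a'$ through a uniformly chosen vertex in $B(y,4h)$. With $n$ scatterers nearby, the integral of the inverse clearance over a ball of radius $t$ is at most $Cn^{1/3}t^2$. Summing over dyadic shells around $a$ and $a'$, the mean integral of the inverse clearance along the path is $O(h\ln h)$. Some path is therefore covered by a chain of $O(h\ln h)$ scatterer-free balls. The three-ball inequality along this chain gives Eq. (13). The argument works with $h$ replaced by any fixed multiple.

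Next, $\ell(x,z)\le w^2$ for $|x-z|\le100h$. For interior $z$, take a point source in $B(z,1/2)$ with clearance of order $1/h$. Its singularity forces its field to be $\gtrsim1$ somewhere in a surrounding annulus of that size. Start the chain there, treating the source as one more obstacle.

For $z=Re$, put $b=\ln^2R$ and $y_0=(R+100b)e$. At the complex point $y_0+ibe$ the plane wave has modulus $e^b$. Each outgoing term $\Phi$ has modulus at most 1 there, because $e\cdot(y_0-x_j)>0$. Hence $|v_e(y_0+ibe)|\ge1$, and Green's formula gives $\|v_e\|_{L^2(B(y_0,4b))}\ge e^{-Cb}$. A chain of $O(\ln b)$ shrinking balls yields $\lambda(v_e,(R+1)e)\le b^C$. Equation (13) completes the bound.

### Absence of cancellations

We use Cartan's estimate [20], a familiar tool in localization theory [21]. Let $F$ be holomorphic with $|F|\le M$ in a ball of $\mathbb C^n$, $n\le3$, with real center. Suppose $|F|\ge Me^{-D}$ somewhere in the concentric ball of half the radius. Then $|F|\ge Me^{-C(1+D)\ln(2/s)}$ on the real part of the smaller ball, outside a set of relative measure $s$.

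**Lemma 3.** *Let $u,v$ be the fields of two fixed sources outside $B(c,4)$. Let $A$ be the amplitude between them: $\mathcal G(x,z)$ for point sources, or $v_e(x)$ if one is a plane wave. If $c$ is a junction, then w.h.p.*
$$\ln^2R-\ln|A|\le\lambda(u,c)+\lambda(v,c)+w[D_c(u)+D_c(v)].\tag{14}$$
*Apart from regularity of the sample with and without the pair at $c$, only the randomness of this pair is used.*

*Proof.* Mark with primes the quantities computed without the pair $y_\pm=y\pm t\omega$, $|\omega|=1$. The primed sample is regular w.h.p., since its law is that of a sample conditioned on an event of fixed probability. Block inversion gives
$$A=A'+\sum_{k,l=\pm}u'(y_k)(\Omega^{-1})_{kl}v'(y_l),$$
$$\Omega_{\pm\pm}=E-i-\Sigma'(y_\pm,y_\pm),\qquad\Omega_{\pm\mp}=-\mathcal G'(y_+,y_-).$$
The matrix $\Omega^{-1}$ is a block of $T$, and $u-u'$ is the field of the two charges at $y_\pm$. So the norms of $u$ and $u'$ on $B(c,1)$ agree up to factors $R^C$. The same holds on $B(c,4)$, and for $v$.

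By Green's formula, $u'$, $v'$ and $\Sigma'$ extend holomorphically to the complex ball of radius 2 around $c$. Put $D=D_c(u)+D_c(v)+\ln R$. Cartan's estimate in $y$ gives w.h.p.
$$|u'(y)v'(y)|\ge\|u\|_c\|v\|_c\,e^{-CD\ln R}.$$

Now fix $y$ and $\omega$, and let the pair collapse. The functions $P(t)=t^2\det\Omega$ and $F(t)=P(t)A(t)$ are holomorphic for $|t|<1$. Since $\mathcal G'(y_+,y_-)=1/2t+O(1)$,
$$P(0)=-\tfrac14,\qquad|P|\lesssim1,\qquad F(t)=A'P(t)+t\,u'(y)v'(y)+O(t^2).$$
The first two Taylor coefficients show that $\max_{|t|\le1/2}|F|\gtrsim|A'|+|u'(y)v'(y)|$, whatever the value of $A'$. On the unit disk, $|F|\lesssim|A'|+e^D\|u\|_c\|v\|_c$. Cartan's estimate in $t$ therefore gives w.h.p.
$$|A|\gtrsim|F(t)|\ge\|u\|_c\|v\|_c\,e^{-CD\ln^2R}.$$
Both applications are legitimate because $(y,t,\omega)$ has a bounded density. ∎

### The triangle inequality

A junction near the midpoint of $x$ and $z$ gives $\ell(x,z)\le2w[\ell(c,x)+\ell(c,z)]$. Repeated bisection down to distance $100h$ yields
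$$\ell(x,z)\le w^{C\ln(2+|x-z|)}.\tag{15}$$
In particular $\ell\le W$ for $|x-z|\le3w^{10}$, and $\ell\le\exp(\ln^2R)$ at all distances.

Call $y$ *calm* for $u$ if $D(u,y)\le w^{-8}\lambda(u,y)+\ln R$. If $y$ is not calm, then $\lambda$ is smaller by a factor $1-w^{-8}$ somewhere within distance $21h$. Starting from $\lambda\le\exp(\ln^2R)$, we therefore reach a calm point within distance $w^9$, without increasing $\lambda$.

Let $u$ be the field of a source, and $d(y)\ge w^{10}$. We claim
$$D(u,y)\le w^{-5}\lambda(u,y)+3wW.\tag{16}$$
If the source is within $w^{10}$ of $y$, this follows from Eq. (15). Otherwise, start at the minimum of $\lambda(u,\cdot)$ on $B(y,21h)$ and reach a calm point $y^*$. Then $D(u,y)\le\lambda(u,y)-\lambda(u,y^*)+\ln R$. Choose a junction within $h$ of $y^*$ and more than 5 away from $y$. Apply Eq. (14) there to $u$ and the source at $y$. By Eqs. (13) and (15),
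$$\lambda(u,y)\le\lambda(u,y^*)+2w^2D(u,y^*)+2wW,$$
which proves Eq. (16).

Now apply Eq. (14) at a junction near $y$, using Eqs. (13) and (16). For a source within $21h$ of $y$, use Eq. (15) instead. We get
$$\ell(x,z)\le(1+w^{-2})[\ell(y,x)+\ell(y,z)]+W^2.$$
Combine the links of a chain $z_0,\dots,z_k$ in pairs, then in pairs of pairs, and so on. If $k\le R^2$ and the intermediate points have depth at least $w^{10}$, then w.h.p.
$$\ell(z_0,z_k)\le(1+w^{-1})\sum_i[\ell(z_{i-1},z_i)+W^2].\tag{17}$$
In particular $\ell(x,z)\le W^3(1+|x-z|)$.

### Identification of the decay rate

Let $E\in\mathcal L$. We follow the subadditive method of first-passage percolation [22]. For $|x-z|=L$, let $\ell_L$ be $-\ln\mathcal N(x,z)$ computed for the sample $B(x,L^2)$ and truncated to $[0,L^2]$. Put $a(L)=\langle\ell_L\rangle/L$. This is independent of direction and continuous in $E$.

Let $R\le L^K$ and $d(x)\ge L^2$. The difference between the Green's functions of the two samples is a wave in $B(x,L^2)$. By Eq. (12) it is $O(e^{-cL^2})$ near $x$. Since $\ell\le W^3(1+L)$, we have $|\ell-\ell_L|\le2\ln^2R$ w.h.p.

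Cut a segment of length $r\ge L^8$, lying at depth at least $L^2$, into links of length $L$. Their variables $\ell_L$ split into $O(L)$ independent families. By Hoeffding's inequality their sum exceeds its mean by $rL^{-1/2}/2$ with probability at most $CLe^{-cL^3}$. Equation (17) gives, for the end points $x,z$,
$$\ell(x,z)\le(1+w^{-1})[a(L)+L^{-1/2}]\,r\qquad\text{w.h.p.}\tag{18}$$

Take $R=r^2$ with $L^8\le r\le L^{64}$, average, and iterate. The errors are summable, so $a(r)\le[1+o(1)]a(L)+o(1)$ for all $r\ge L^8$. Here $o(1)\to0$ as $L\to\infty$, locally uniformly in $E$. Hence $a(L)$ has a finite limit $a$, which is upper semicontinuous in $E$.

Equation (12) gives $a\ge\gamma$. For the converse take $R=r^3$. At distances of order $r$, the ratio $\ell(x,z)/|x-z|$ is at most $a+o(1)$ w.h.p., and its local version has mean tending to $a$. So it converges to $a$ in probability. This holds jointly for the boundedly many pairs in a $\delta r$-net of $B_{3r}$.

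Connect arbitrary lattice points to net points at distance of order $\delta r$, using Eqs. (17) and (18). With probability tending to 1, we find $\ell(x,z)\ge a|x-z|-C\delta r$ for all lattice pairs in $B_{3r}$. By Eq. (9), a cube of side $r$ is then $(a-C'\delta)$-good. Thus $a=\gamma$.

So $\gamma$ is finite, and both upper and lower semicontinuous on $\mathcal L$. This proves part (a). Taking $L=R^{\delta/20}$ in Eq. (18), and using Eq. (17) for short pieces and near the boundary, we also obtain
$$\ell(x,z)\le(\gamma+\delta)|x-z|+R^\delta\qquad\text{w.h.p.}\tag{19}$$
This is uniform on compact subsets of $\mathcal L$ and includes the plane wave, $z=Re$.

## VI. Statistics of decay rates

The preceding bounds hold at a fixed frequency, whereas an eigenfrequency depends on all positions. Lemma 1 bridges this gap.

Take $\delta<\min(\gamma/10,1/100)$. After subdividing $I$, we may treat $\gamma$ as constant, up to $\delta/2$, on an interval $I'$ containing $I$ in its interior. Let $\mathcal B(X)$ be the set of $E\in I'$ at which one of the following fails.

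1. The bound $\|T\|_{\rm HS}\lesssim1$ holds for the sample, and for the sample with any one junction pair removed.
2. For lattice points in $B_R$, $\ \ln\mathcal N(x,z)\le-(\gamma-\delta)\min(|x-z|,d(x))+R^\delta$.
3. The field $v$ of the source at $z$ obeys $\lambda(v,c)\le(\gamma+\delta)|c-z|+R^\delta$ and $D_c(v)\le w^{-2}|c-z|+R^\delta$. Here $c\in\mathcal Z$ has depth at least $w^{10}$, and $z$ lies in $\mathcal Z\cap B_R$ or in a unit net of the boundary.

By Eqs. (12), (16) and (19), $\langle|\mathcal B|\rangle$ can be made smaller than any prescribed power of $1/R$. Each condition is a polynomial inequality in $E$ of degree $O(N)$. Setting $\mathcal B=I'$ when $N>R^4$, we see that $\mathcal B$ has at most $R^{C_0}$ components, with $C_0$ absolute. Lemma 1 therefore applies w.h.p., with $\varepsilon$ a power of $1/R$. Fix an exponent $\alpha$ much larger than all exponents introduced so far.

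### Narrow modes and the upper bound

Suppose $E\in I$, $\|\varphi\|=1$ and $\|(G-E)\varphi\|=\eta\le R^{-\alpha}$. Take $j$ from Lemma 1 and put $x=x_j$. Until the counting argument below, $T$, $\Sigma$, $\mathcal G$ and $v_e$ refer to $X\setminus x_j$. For this sample, conditions 1–3 hold throughout $[E-\varepsilon,E+\varepsilon]$.

Define $\psi(\zeta)$ by $\psi_j=1$ and $\psi_k=\sum_lT_{kl}(\zeta)\Phi(x_l-x)$. The only nonzero component of $(\zeta-G)\psi$ is the $j$th, which equals
$$s(\zeta)=\zeta-i-\Sigma(x,x;\zeta),\qquad\partial_\zeta s=\psi^{T}\psi.\tag{20}$$
Condition 1 gives $\|\varphi-\varphi_j\psi(E)\|+|s(E)|\lesssim\eta$. The vector $\bar\varphi$ has residual $\lesssim\sqrt\eta$, so it too is nearly proportional to $\psi(E)$. Hence $\|\mathrm{Im}\,\psi(E)\|\lesssim\sqrt\eta$, and $\mathrm{Re}\,\partial_\zeta s\ge1/2$ on a disk of radius $R^{-C}$ around $E$.

Since $\det(\zeta-G)=s(\zeta)\det T(\zeta)^{-1}$, we conclude:

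(∗) *The matrix $G$ has exactly one eigenvalue in this disk. It and its eigenvector lie within $R^C\eta$ of $E$ and $\varphi$. The eigenvector is real, up to a phase and an error $R^C\sqrt\eta$.*

Call an eigenvalue $\Lambda=E+i\eta$ *narrow* if $E\in I$ and $\eta\le R^{-\alpha}$. Let $\varphi$ be its unit eigenvector and $d=d(x)$. Because $\hat\psi(e)=v_e(x)$, we have $|\hat\varphi(e)-\varphi_jv_e(x)|\lesssim\eta$. Condition 2 and Eq. (9) bound $v_e(x)$. Equation (2) then gives, after absorbing the term of order $\eta$,
$$\sqrt\eta\lesssim e^{-(\gamma-\delta)d+R^\delta}.\tag{21}$$
Applying condition 2 from either end point also gives
$$|\varphi_k|\lesssim\eta+\exp\big\{-(\gamma-\delta)\min[|x_k-x|,\max(d,d(x_k))]+R^\delta\big\}.\tag{22}$$

A *center* is a scatterer at which $|\varphi_k|$ is at least half its maximum. A *bulk mode* is a narrow mode with a center at depth at least $\sqrt R$. By Eq. (22), all centers of a bulk mode lie within $R^{2\delta}$ of $x$.

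### The lower bound

Consider a bulk mode and put $u=\mathcal G(\cdot,x)$. We first find a starting point at which $u$ is not too small.

For any polynomial $P$, the function $f(y)=e^{iy_3}P(y_1+iy_2)$ solves the Helmholtz equation. W.h.p. the projections of the scatterers on the $(y_1,y_2)$ plane are separated by $R^{-C}$. Choose $P$ equal to 1 at $x$ and to 0 at the other $O(R^{3/10})$ scatterers within $R^{1/10}+2$ of $x$. Then $|f|\le\exp(CR^{3/10}\ln R)$ in that ball. Green's identity gives $4\pi f(x)=\int f[\Delta,\chi]u$. Hence some $y_0$ with $|y_0-x|=R^{1/10}+O(1)$ has $\lambda(u,y_0)\le R^{1/3}$.

We propagate this bound outward. Let $r=|y-x|\in[R^{1/10}/2,d]$ and $d(y)\ge2w^{10}$. Let $z$ be as in condition 3, with $r/10\le|z-y|\le r/2$. We claim
$$\lambda(u,z)\le(1+w^{-1})\lambda(u,y)+(\gamma+2\delta)|z-y|+R^{2\delta},\tag{23}$$
provided the right side is at most $1.5\gamma d$. For $z=Re$, the left side means $\ln^2R-\ln|v_e(x)|$.

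Move from $y$ to a calm point, take a junction $c$ within $h$ of it, and put $\lambda_c=\lambda(u,c)$. Equation (13) and condition 2 give
$$0.8\gamma r\le\lambda_c\le(1+w^{-6})\lambda(u,y),\qquad D_c(u)\le w^{-6}\lambda_c.$$
If Lemma 3 could be applied at $E$, condition 3 would bound $\lambda(u,z)$ by
$$\lambda'=(1+w^{-2})\lambda_c+(\gamma+2\delta)|z-y|+R^{2\delta}/2\le\min(1.8\lambda_c,\,1.5\gamma d).$$

However, $E$ depends on the pair at $c$. To remove this dependence, let $\tilde s$ be the function (20) computed without the pair. The block formula of Lemma 3 gives $|s(E)-\tilde s(E)|\lesssim\|u\|_c^2$. The vector $\psi$ changes by $\lesssim\|u\|_c$, so $\mathrm{Re}\,\partial_\zeta\tilde s\ge1/4$ within $R^{-C}$ of $E$. Thus $\mathrm{Re}\,\tilde s$ has a real zero $\tilde E$ with
$$|E-\tilde E|\lesssim\eta+\|u\|_c^2.$$
By Eq. (21), this is smaller than $e^{-\lambda'}$ by more than any power of $R$.

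The rational function $\mathrm{Re}\,\tilde s$ has $O(N)$ zeros. So the possible triples $(x,\tilde E,z)$ are polynomially many, and are determined by the scatterers outside $B(c,4)$. Conditionally on those scatterers, Lemma 3 holds w.h.p. for all the triples, with regularity supplied by condition 1. The amplitude and the local norms in Eq. (14) change by $\lesssim|E-\tilde E|$ between the two frequencies. This change is negligible, and Eq. (23) follows.

Now go from $y_0$ around the sphere of radius $R^{1/10}$ to the outward radial direction. Then follow this direction to the boundary in geometrically growing steps. The path has $O(\ln R)$ steps and length $d+O(R^{1/10})$. Since $d\ge\sqrt R/2$, Eq. (23) gives $|v_e(x)|\ge e^{-(\gamma+3\delta)d}$ for some $e$. Therefore $|\hat\varphi(e)|\gtrsim e^{-(\gamma+3\delta)d}$.

By Taylor expansion, $\hat\varphi$ is within $e^{-2\gamma R}$ of a polynomial of degree $O(R)$ on the sphere. The maximum of such a polynomial is $O(R)$ times its root mean square. Equation (2) yields
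$$\sqrt\eta\gtrsim e^{-(\gamma+3\delta)d}.$$
As $\delta$ is arbitrary, this and Eq. (21) prove Eq. (5) for every bulk mode.

### The number of exceptional modes

Eigenvectors of the symmetric matrix $G$ with distinct eigenvalues obey $\varphi^T\varphi'=0$. By (∗), the narrow ones are therefore orthonormal up to errors $R^{-10}$. By Eq. (22), those that are not bulk modes are concentrated at depths below $3\sqrt R$. This layer contains $O(R^{5/2})$ scatterers, so there are $O(R^{5/2})$ such modes.

For the remaining eigenvalues we return to the matrix $T$ of the full sample and use
$$\sum_n\frac{\mathrm{Im}\Lambda_n}{|E-\Lambda_n|^2}=\sum_j\mathrm{Im}\,T_{jj}(E).$$
Each term on the right is nonnegative and has integral at most $\pi$. Since $\mathrm{Im}\,T=TST^\dagger$, it equals the directional average of the squared charge of $v_e$ at $x_j$. It is thus $O(e^{-c\sqrt R})$ for $d(x_j)\ge\sqrt R$, outside a set of frequencies that w.h.p. has measure below $R^{-\alpha-1}$.

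The integral over the rest of $I$ is therefore $O(R^{5/2})$. An eigenvalue with $\mathrm{Re}\Lambda\in I$ and $R^{-\alpha}<\mathrm{Im}\Lambda\le R^{1/4}$ contributes at least $cR^{-1/4}$ to it. There are $O(R^{11/4})$ of these. By Eq. (2), at most $NR^{-1/4}$ eigenvalues have a larger rate. This proves part (b).

## VII. Single-parameter scaling of percentiles

It remains to find the distribution of depths. Consider two balls with radii between $R$ and $2R$, and a bulk mode of one of them centered at depth at least $\sqrt{2R}$ in both. By Eqs. (21) and (22) and condition 2, its restriction to the common scatterers has residual $O(e^{-c\sqrt R})$ in the other sample. Statement (∗), on a slightly larger interval, gives a unique mode of that sample at a comparable distance. This matching is one-to-one w.h.p.

Apply it along $R,2R,4R,\dots$. The errors and the failure probabilities are summable, so the modes converge to orthonormal modes of the infinite medium. The same matching shows that the limiting family does not depend on the balls used. W.h.p. the modes of $B_R$ centered deeper than $2\sqrt R$ correspond to members of this family, and conversely.

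Mark the position of the maximum of each limiting mode with its frequency, breaking ties lexicographically. This marked point process is a translation-covariant function of $X$, and hence is stationary and ergodic. Its intensity has the form $dx\,\mathfrak n(dE)$, with $\mathfrak n(\mathcal L)\le\rho$ by orthonormality. By the ergodic theorem the positions become uniform in $B_R$, independently of frequency. The relative depth $s=d/R$ thus has density $3(1-s)^2$. Together with part (b), this gives Eq. (6).

We next show that $\mathfrak n(J)>0$ for every open interval $J\subset\mathcal L$. Fix $E$ in the middle half of $J$, and add two scatterers $y,y'\in B_{R/2}$ of clearance $\gtrsim1$. Their matrix $\Omega$ from Lemma 3 has an exponentially small imaginary part, because $\mathrm{Im}\,\mathcal G(y,y')$ is the directional average of $v_e(y)v_e(y')^*$.

With probability at least $1/2$, the diagonal element of $\Omega$ has modulus $\gtrsim1$ for 99% of the positions. This follows from the Mecke formula, since its inverse is an element of $T$ after adding one scatterer. Among three such positions at mutual distances of order $R$, two have diagonal elements whose real parts have the same sign. For these two, $\det\mathrm{Re}\,\Omega>0$. On the other hand, $\det\mathrm{Re}\,\Omega<0$ when $|y-y'|=R^{-C}$ with $C$ large.

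So $\mathrm{Re}\,\Omega$ is singular somewhere on a connecting path of clearance $\gtrsim1$, and on every displacement of this path by a sufficiently small power of $1/R$. Let $\epsilon=R^{-2\alpha}$. The derivatives of $\Omega$ are $\lesssim1$, so pairs of total measure $\gtrsim\epsilon$ produce a vector with residual below $\epsilon$ at $E$. This vector is concentrated near the pair, and $S\varphi$ is exponentially small.

By the Mecke formula, a sample has such a vector at $E$ with probability $\gtrsim\epsilon$. In any one sample these frequencies lie within $2\epsilon$ of the spectrum of $H$, so they have measure at most $4N\epsilon$. Integrating over $E$, such a vector exists at some frequency with probability at least $R^{-C}$, where $C$ is independent of $\alpha$ and $p$. Choose $p>C$. Statement (∗) and the matching then give a limiting mode in $J$ with positive probability.

The mean frequency spacing is therefore of order $R^{-3}$, and $\ln g=\ln\mathrm{Im}\Lambda+O(\ln R)$. By Eq. (6) and the continuity of $\xi$, in the limits of Eq. (7),
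$$\mathrm{Prob}\Big(\ln g<-\frac{2R}\xi s\Big)\to(1-s)^3,\qquad0\le s\le1.\tag{24}$$
Setting the right side equal to $q$ proves Eq. (7) and completes the proof of the theorem.

The law (24) has consequences that involve no fitting parameter. The ratio $\ln g_q/\ln g_{q'}$ tends to $(1-q^{1/3})/(1-q'^{1/3})$ at every density and every frequency in $\mathcal L$. The limiting law of $\ln g$ has mean $m_1=-R/2\xi$, variance $\frac35m_1^2$ and third central moment $\frac25m_1^3$. Its width is thus proportional to its mean. A very broad distribution, such as the one reported in Ref. [5] for the localized regime, is fully compatible with single-parameter scaling.

## VIII. Conclusion

We obtained the asymptotic distribution of $\ln g$ for identical point scatterers in the localized regime. A single continuous length $\xi$ governs the Green's function, the decay rates of almost all quasi-modes, and all percentiles of $g$. The fraction of modes that escape this description, including the superradiant ones, is $O(R^{-1/4})$. Within the localized band, the restriction to small percentiles in Refs. [5,6] is therefore a finite-size effect, at leading order in $R$.

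Since all percentiles define the same $\xi$, they must yield the same exponent $\nu$ if $\xi$ diverges as a power at a mobility edge. We have not proved this divergence or the scaling of the full distribution at the critical point. Nor do our estimates say whether the asymptotic regime is reached at sizes accessible to simulation. The bound on cancellations in Lemma 3 does not assume localization, and may be useful for the first two questions.
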